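\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newenvironment{remark}{\par\medskip\noindent\textsc{Remark.}}{\par\medskip}

\renewcommand{\phi}{\varphi}
\newcommand{\imp}{\rightarrow}
\newcommand{\eqv}{\leftrightarrow}
\newcommand{\tF}{\mathsf{F}}
\newcommand{\tP}{\mathsf{P}}
\newcommand{\tG}{\mathsf{G}}
\newcommand{\tH}{\mathsf{H}}
\newcommand{\tU}{\mathsf{U}}
\newcommand{\tS}{\mathsf{S}}
\newcommand{\tM}{\mathsf{M}}
\newcommand{\tE}{\mathsf{E}}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tY}{\mathsf{Y}}
\newcommand{\mi}[1]{\mathit{#1}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\ctx}{\mathrm{ctx}}
\newcommand{\TW}{\ensuremath{T\times W}}
\newcommand{\LL}{\ensuremath{\mathcal{L}}}
\newcommand{\LO}{\ensuremath{\mathcal{L}_{\mathsf{O}}}}

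\title{Axiomatics and complexity of \TW\ logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\TW\ logic combines tense with historical necessity over worlds that share one arbitrary linear order of time. We prove that it is decidable and that its satisfiability problem is 2EXPSPACE-complete. The lower bound holds for the Ockhamist language of past, future and historical necessity. The upper bound still holds if we add `since' and `until', a simultaneity operator, and Chellas' STIT operators for any number of agents. We also axiomatize the validities of the Ockhamist language by means of a family of rules that name instants, and show that finitely many axioms do not suffice, even with Gabbay's irreflexivity rule.
\end{abstract}

\tableofcontents

\section{Introduction}

The \TW\ frames of Thomason's survey \cite{Tho84} are one of the standard ways of combining tense and modality. A set $W$ of worlds evolves along a linear order $T$ of instants, and a proposition is historically necessary if it holds in all worlds that have so far coincided with the actual one. Since time is shared, it makes sense to ask what would be the case \emph{now} had things gone otherwise. For this reason these frames underlie several theories of conditionals, causation and agency \cite{Kut97}.

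Shared time is also what makes the logic difficult. In a tree, two branches are unrelated once they have split. In a \TW\ frame they keep the same order type, and formulas can detect this. The class of frames is elementary, so the validities are recursively enumerable. The closest further results that we know of are these.

\begin{itemize}
\item Without shared time, Ockhamist logic is decidable, both over bundled trees \cite{Bur79} and over full trees \cite{GS85}. Zanardo axiomatizes the bundled case \cite{Zan85}.

\item Von Kutschera axiomatizes \TW\ validity with the help of the irreflexivity rule \cite{Kut97}, and Di Maio and Zanardo replace that rule by infinitely many axioms \cite{DZ98}. Both systems enlarge the Ockhamist language by a simultaneity operator. W\"olfl gives a calculus for a related logic with operators of agency \cite{Wol02}.

\item Reynolds proves decidability for linear tense logic with simultaneity but without historical necessity \cite{Rey97}.

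\item If time is fixed to be $\mathbb{N}$, historical necessity behaves like the knowledge of a synchronous agent with perfect recall. The complexity of such logics with future operators is studied by Halpern and Vardi \cite{HV89}.

\item Without tense, the logic of historical necessity and individual agency is decidable \cite[Chap.~17]{BPX01}. It is NEXPTIME-complete for two or more agents \cite{BHT08}.
\end{itemize}

Two basic questions seem to have remained open: whether \TW\ validity is decidable, and how to axiomatize it in the original Ockhamist language. We answer both. After the definitions (Section~\ref{sec:def}) we give the axiomatics (Section~\ref{sec:ax}). We then represent models by labelled linear orders, using the same covering operation twice (Section~\ref{sec:quasi}). From this we obtain a decision procedure in doubly exponential space, and we prove that it is optimal (Section~\ref{sec:compl}).

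\section{\TW\ logic}\label{sec:def}

\subsection{Language}

Let $\mi{ATM}$ be a countably infinite set of atoms and $\mi{AGT}$ a finite set of agents, which may be empty and may be part of the input. The language \LL\ is given by
\[
\phi ::= p \mid \lnot\phi \mid (\phi\land\phi) \mid \tU(\phi,\phi) \mid \tS(\phi,\phi) \mid \Box\phi \mid \boxplus\phi \mid [i]\phi
\]
with $p\in\mi{ATM}$ and $i\in\mi{AGT}$. Here $\Box$ is historical necessity, $\boxplus$ is the simultaneity operator, and $[i]$ is Chellas' `agent $i$ sees to it that'. We put $\tG\phi=\lnot\tU(\lnot\phi,\top)$ and $\tH\phi=\lnot\tS(\lnot\phi,\top)$. The duals of $\tG$, $\tH$, $\Box$ are $\tF$, $\tP$, $\Diamond$. The \emph{Ockhamist language} \LO\ has only the modalities $\tG$, $\tH$ and $\Box$.

\subsection{Semantics}

A \emph{\TW\ model} consists of a nonempty strict linear order $(T,<)$, a nonempty set $W$, a valuation $V:\mi{ATM}\to 2^{T\times W}$, and equivalence relations $\approx_t$ and $\sim_{i,t}$ on $W$ such that:
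\begin{itemize}
\item if $s<t$ then ${\approx_t}\subseteq{\approx_s}$;
\item ${\sim_{i,t}}\subseteq{\approx_t}$, and if $s<t$ then ${\approx_t}\subseteq{\sim_{i,s}}$ (no choice between undivided histories);
\item if the worlds $w_i$, for $i\in\mi{AGT}$, are pairwise $\approx_t$-related, then some $w$ satisfies $w\sim_{i,t}w_i$ for all $i$ (independence of agents).
\end{itemize}
The last two items are irrelevant for \LO, since we can always take ${\sim_{i,t}}={\approx_t}$. Formulas are evaluated at pairs $(t,w)$. The modal clauses are:
\begin{center}
\begin{tabular}{lcl}
$t,w\models\tU(\alpha,\beta)$ & iff & for some $s>t$ we have $s,w\models\alpha$,\\
 & & and $s',w\models\beta$ whenever $t<s'<s$\\
$t,w\models\Box\phi$ & iff & $t,w'\models\phi$ for all $w'\approx_t w$\\
$t,w\models\boxplus\phi$ & iff & $t,w'\models\phi$ for all $w'\in W$\\
$t,w\models[i]\phi$ & iff & $t,w'\models\phi$ for all $w'\sim_{i,t}w$
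\end{tabular}
\end{center}
The clause for $\tS$ is the mirror image of that for $\tU$.

\begin{remark}
It is often required that the valuation be \emph{settled}, i.e.\ that $(t,w)$ and $(t,w')$ satisfy the same atoms when $w\approx_t w'$. A formula has such a model iff the result of replacing each atom $p$ by $\Box p$ is satisfiable. We prove the upper bound for arbitrary valuations and the lower bound for settled ones, so both bounds hold under both conventions.
\end{remark}

\section{An axiomatics for the Ockhamist language}\label{sec:ax}

Put $\tM\phi=\tP\phi\lor\phi\lor\tF\phi$, $\tE\phi=\tM\Diamond\tM\phi$ and $\tA\phi=\lnot\tE\lnot\phi$. Besides tautologies we take the following familiar schemas.
\begin{center}
\begin{tabular}{ll}
(Lin) & the K-schemas for $\tG$ and $\tH$, \ $\phi\imp\tG\tP\phi$, \ $\phi\imp\tH\tF\phi$,\\
 & $\tF\tF\phi\imp\tF\phi$, \ $\tP\tF\phi\imp\tM\phi$, \ $\tF\tP\phi\imp\tM\phi$\\
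(S5) & the S5-schemas for $\Box$\\
(HN) & $\tH\Box\phi\imp\Box\tH\phi$
\end{tabular}
\end{center}
None of them says that time is shared. To say so we let fresh atoms name instants, in all worlds at once and in the same order. Put
\begin{align*}
\mi{name}(q)&=\tA(\tM q\land(q\imp\Box q\land\tG\lnot q)),\\
\mi{ord}(q,q')&=\tE(q\land\tF q')\imp\tA(q\imp\tF q'),\\
\mi{wit}(q,\psi)&=\tE\psi\imp\tE(q\land\psi).
\end{align*}
For $k\geq1$ the \emph{synchronization rule} (Sync$_k$) infers $\phi$ from
\[
\bigwedge_{1\le i,j\le k}\big(\mi{name}(q_j)\land\mi{ord}(q_i,q_j)\land\mi{wit}(q_j,\psi_j)\big)\imp\phi ,
\]
provided that $q_1,\dots,q_k$ are distinct atoms and $q_j$ does not occur in $\phi,\psi_1,\dots,\psi_j$.

\begin{theorem}\label{th:ax}
A formula of \LO\ is valid in \TW\ models iff it is derivable from (Lin), (S5) and (HN) by modus ponens, necessitation for $\tG$, $\tH$ and $\Box$, and the rules (Sync$_k$). For settled valuations the same holds after adding $p\imp\Box p$ for all atoms $p$.
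\end{theorem}
\begin{proof}
See Annex A.1. The proof adapts Gabbay's method of naming points \cite{Gab81}.
\end{proof}

Gabbay's irreflexivity rule infers $\phi$ from $q\land\tH\lnot q\imp\phi$, where $q$ is not in $\phi$. In the presence of $\boxplus$ such a rule yields a finite system \cite{Kut97}. In \LO\ it does not.

\begin{theorem}\label{th:nonfin}
The validities of \LO\ are not generated from finitely many axioms by substitution, modus ponens, necessitation and the irreflexivity rule.
\end{theorem}
\begin{proof}
Let $\mathfrak{F}_k$ be the Kripke frame made of two disjoint strict chains with $k$ and $k+1$ points. The relation for $\Box$ links the two first points and is otherwise the identity. The four rules preserve validity in $\mathfrak{F}_k$. The \TW\ validity $\Diamond\tF^k\top\imp\tF^k\top$ fails in $\mathfrak{F}_k$. So it suffices to show that each \TW\ validity $\theta$ is valid in $\mathfrak{F}_k$ for all large $k$.

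Suppose that $\theta$ has $n$ subformulas and is refuted at a point of $\mathfrak{F}_k$, where $k\ge4n+2$. Mark that point and the first point of the longer chain. For each subformula, also mark the first and last points of that chain where it is true, and those where it is false. Some point of the longer chain is unmarked. By induction on subformulas, deleting it changes no truth value elsewhere. What remains is a \TW\ model with two worlds that refutes $\theta$.
\end{proof}

\section{A semantics in terms of words}\label{sec:quasi}

A \emph{word} over a finite alphabet $Q$ is a map from a countable, possibly empty, linear order to $Q$. Isomorphic words are identified. Words can be concatenated along any countable linear order, and we write $\prod_i u_i$ for the result. A set $L$ of words \emph{splices} if $uqv\in L$ and $u'qv'\in L$ imply $uqv'\in L$, for every letter $q$.

\begin{definition}[covering]
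Let $\Sigma$ be a set of nonempty subsets of $Q$. A \emph{selection} of a word $u$ over $\Sigma$ is a word $r$ with the same domain such that $r(t)\in u(t)$ for all $t$. We let $\Cov_\Sigma(L)$ be the set of words $u$ over $\Sigma$ such that for all $t$ and all $q\in u(t)$, some selection $r\in L$ of $u$ has $r(t)=q$.
\end{definition}

\begin{lemma}\label{lem:splice}
If $L$ splices then $\Cov_\Sigma(L)$ splices.
\end{lemma}
\begin{proof}
Let $uAv$ and $u'Av'$ be in $\Cov_\Sigma(L)$. Given a position of $uA$ and a member of its letter, take a selection of $uAv$ in $L$ through it. This selection picks some $q\in A$ at the displayed position. Splice it with a selection of $u'Av'$ in $L$ that picks $q$ there. Positions of $v'$ are symmetric.
\end{proof}

We now describe models by words, in the manner of the quasimodels of \cite{GKWZ03}. Choices are identified by the $[i]$-formulas that they satisfy, as in the filtration of \cite{BHT08}.

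Fix $\phi\in\LL$ and put $\phi^*=\tP\phi\lor\phi\lor\tF\phi$. A \emph{type} is a set of subformulas of $\phi^*$ that respects $\lnot$ and $\land$. A \emph{run} is a word $r$ of types such that, for every subformula $\tU(\alpha,\beta)$, we have $\tU(\alpha,\beta)\in r(t)$ iff there is $s>t$ with $\alpha\in r(s)$ and $\beta\in r(s')$ for all $t<s'<s$, and likewise for $\tS$. A \emph{tagged run} is a run whose positions carry tags from $\{0,1,2,3\}$, in one of two ways:
\begin{itemize}
\item all tags are $3$; or
\item no tag is $3$, and every position before one with a nonzero tag has tag $2$.
\end{itemize}
Let $L_0$ be the set of tagged runs.

\begin{lemma}\label{lem:runs}
The set of runs splices, and so does $L_0$.
\end{lemma}
\begin{proof}
In a run $uqv$, the condition for $\tU(\alpha,\beta)$ holds at a position $t$ of $u$ iff either it has a witness in $uq$, or $\beta$ holds in $uq$ after $t$ and $\tU(\alpha,\beta)\in q$. This does not depend on $v$. The case of $\tS$ is symmetric. As for tags, the admissible parts to the left and to the right of a letter depend only on the tag of that letter.
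\end{proof}

For $O$ among $\Box$, $\boxplus$ and the $[i]$, a set $B$ of types is an \emph{$O$-cluster} if, for all $a\in B$ and all subformulas $O\psi$, we have $O\psi\in a$ iff $\psi$ belongs to every member of $B$. We write $a=_i b$ if $a$ and $b$ contain the same formulas $[i]\psi$.

\begin{definition}[view]
A \emph{view} is a tuple $(a,C,M,N)$ of a type and three sets of types, with $a\in C\subseteq M\subseteq N$, such that:
\begin{itemize}
\item $N$ is a $\boxplus$-cluster, $M$ is a $\Box$-cluster, and each $=_i$-class of $M$ is an $[i]$-cluster;
\item for any family $(b_i)_{i\in\mi{AGT}}$ in $M$, some $b\in M$ has $b=_i b_i$ for all $i$;
\item $b=_i a$ for all $b\in C$ and all $i$.
\end{itemize}
We identify it with the set $\{(a,3)\}\cup(C\times\{2\})\cup(M\times\{1\})\cup(N\times\{0\})$.
\end{definition}

A view lists the type of a world, the types compatible with the present choices, the historically possible types, and all types at the present instant. Let $\Sigma_1$ be the set of views and put $L_1=\Cov_{\Sigma_1}(L_0)$. Write $w(t)=(a_w(t),C_w(t),M_w(t),N_w(t))$ for a word $w$ of views. By inspection of the tags, $w\in L_1$ iff:
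\begin{itemize}
\item[(W1)] $a_w$ is a run;
\item[(W2)] for all $t$ and $b\in N_w(t)$, some selection $r$ of $N_w$ is a run with $r(t)=b$;
\item[(W3)] if $b\in M_w(t)$, then this $r$ can be chosen with $r(s)\in C_w(s)$ for all $s<t$.
\end{itemize}

\begin{definition}[snapshot]
A \emph{snapshot} is a nonempty set $I$ of views with a common last component $N$, such that:
\begin{itemize}
\item[(S1)] every $b\in N$ is the first component of a view in $I$;
\item[(S2)] if $(a,C,M,N)\in I$ and $b\in C$ then $(b,C,M,N)\in I$;
\item[(S3)] if $(a,C,M,N)\in I$ and $b\in M$ then $(b,C',M,N)\in I$ for some $C'$;
\item[(S4)] some type in $N$ contains $\phi^*$.
\end{itemize}
\end{definition}

Let $\Sigma_2$ be the set of snapshots and put $L_2=\Cov_{\Sigma_2}(L_1)$.

\begin{theorem}\label{th:quasi}
The formula $\phi$ is satisfiable iff $L_2$ contains a nonempty word.
\end{theorem}
\begin{proof}
See Annex A.2.
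\end{proof}

\section{Complexity}\label{sec:compl}

\subsection{The upper bound}

We shall recognize $L_1$ by a tree automaton of doubly exponential size. A further exponential step would give an automaton for $L_2$, and hence decidability. To save space we avoid this step and show instead that, thanks to splicing, only words with few nested limits need to be considered. Bounding the nesting of limits is the method of Reynolds \cite{Rey10} and Rabinovich \cite{Rab12} for linear temporal logic.

A \emph{tree} over $Q$ is a map from $\{0,1\}^*$ to $Q\cup\{\sharp\}$. It \emph{encodes} the word formed by its nodes with a label in $Q$, in infix order. The nodes in $\{00,11\}^*01$ form an antichain ordered like $\mathbb{Q}$. Hence every word has an encoding. Moreover every product $\prod_i u_i$ has a \emph{product encoding}, in which the $u_i$ are encoded by disjoint subtrees and all other nodes are labelled $\sharp$.

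By an \emph{automaton} we mean a nondeterministic B\"uchi tree automaton, with a set $D$ of $m\ge1$ states, initial states $R_{\mi{in}}\subseteq D$, and transitions $\Delta\subseteq D\times(Q\cup\{\sharp\})\times D\times D$. It is \emph{invariant} if, for \emph{every} state $p$, acceptance of a tree from $p$ depends only on the encoded word. We then speak of words accepted from $p$, and say that the automaton \emph{recognizes} the set of words accepted from some initial state.

Fix an invariant automaton recognizing $L$, and a set $\Sigma$ of nonempty subsets of $Q$. For a word $u$ over $\Sigma$, let $Z(u)$ be the set of states from which some selection of $u$ is accepted. For $R\subseteq D$, call $u$ \emph{$R$-covered} if for all $t$ and $q\in u(t)$, some selection $r$ with $r(t)=q$ is accepted from a state in $R$. Thus $\Cov_\Sigma(L)$ is the set of $R_{\mi{in}}$-covered words.

\begin{lemma}[replacement]\label{lem:rep}
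If $\prod_i r_i$ is accepted from $p$, then there are states $p_i$ such that each $r_i$ is accepted from $p_i$, and $\prod_i r_i'$ is accepted from $p$ whenever each $r_i'$ is accepted from $p_i$. In particular, if $Z(u_i)\subseteq Z(v_i)$ for all $i$, then $Z(\prod_i u_i)\subseteq Z(\prod_i v_i)$.
\end{lemma}
\begin{proof}
Take an accepting computation on a product encoding. Let $p_i$ be its state at the root of the $i$th subtree, and exchange the subtrees together with their computations.
\end{proof}

Covering can be checked locally. Consider a node labelled $A$ that has received a set $R$, and let $Z_0,Z_1$ be the $Z$-values of its two subtrees. The node \emph{sends} to its left child the set
\[
R_0=\{p_0 : (p,q,p_0,p_1)\in\Delta \text{ for some } p\in R,\ q\in A,\ p_1\in Z_1\},
\]
and to its right child the set $R_1$ defined symmetrically. It \emph{passes the test} if for every $q\in A$ there is $(p,q,p_0,p_1)\in\Delta$ with $p\in R$, $p_0\in Z_0$ and $p_1\in Z_1$. A node labelled $\sharp$ sends the sets obtained with $A=\{\sharp\}$, and always passes. The sets sent and the test are monotone in $R$, $Z_0$ and $Z_1$.

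\begin{lemma}\label{lem:local}
Let the root of a tree receive $R$. The following are equivalent:
\begin{enumerate}
\item the encoded word is $R$-covered;
\item the root passes the test, and its subtrees encode an $R_0$-covered and an $R_1$-covered word;
\item every node passes the test.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1)$\Leftrightarrow$(2), split a computation into its first transition and the computations on the two subtrees. Iterating gives (3). Conversely, the same splitting derives from (3) the selection required at a position $t$, by induction on the depth of $t$.
\end{proof}

\begin{lemma}\label{lem:aut}
(a) $L_0$ is recognized by an invariant automaton with $2^{O(|\phi|)}$ states.
(b) $\Cov_\Sigma(L)$ is recognized by an invariant automaton with at most $6^m$ states.
Both can be constructed in space polynomial in these bounds and the sizes of the alphabets.
\end{lemma}
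\begin{proof}
See Annex A.3.
\end{proof}

We write $u^\omega=uuu\cdots$ and $u^{\omega^*}=\cdots uuu$. The \emph{shuffle} $\sh(u_1,\dots,u_j)$ is the product along $\mathbb{Q}$ of copies of $u_1,\dots,u_j$ in which each of them occurs densely. It is unique up to isomorphism. The words of \emph{rank} $0$ are the nonempty finite words. The words of rank at most $k+1$ are the nonempty finite products of letters and of words $u^\omega$, $u^{\omega^*}$ and $\sh(u_1,\dots,u_j)$ whose arguments have rank at most $k$.

A \emph{congruence} is an equivalence relation on nonempty words that is compatible with all countable products; see \cite{CCP18}. Its classes form a semigroup. The idempotents of a semigroup are ordered by $f\le e$ iff $f=efe$.

\begin{lemma}\label{lem:rank}
Suppose that a congruence has finitely many classes, and that every chain of idempotent classes has at most $\ell$ elements. Then every class contains a word of rank at most $3\ell$.
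\end{lemma}
\begin{proof}
See Annex A.4.
\end{proof}

We combine this with a theorem of Jecker \cite{Jec21}: in the monoid of Boolean $m\times m$ matrices, every chain of idempotents has at most $(m^2+m+2)/2$ elements. Put $k_0=3(m^2+m+2)$.

\begin{lemma}\label{lem:low}
If $L$ splices and $K=\Cov_\Sigma(L)$ contains a nonempty word, then $K$ contains a word of rank at most $k_0$.
\end{lemma}
\begin{proof}
Put $\ctx(u)=\{(x,y): xuy\in K\}$. Let $u\equiv v$ iff $Z(u)=Z(v)$ and $\ctx(u)=\ctx(v)$. Membership in $K$ depends only on the class, so it suffices to verify the hypotheses of Lemma~\ref{lem:rank} with $\ell=m^2+m+2$. There are finitely many classes, by Lemma~\ref{lem:rep} applied to the automaton of Lemma~\ref{lem:aut}(b).

To see that $\equiv$ is a congruence, let $u_i\equiv v_i$ for all $i$. The two products have the same $Z$-value by Lemma~\ref{lem:rep}. Suppose $x(\prod_i u_i)y\in K$, and consider a position of $v_j$ and a member of its letter. Replacing only $u_j$ by $v_j$ gives a word of $K$, which has a selection in $L$ through that member. By Lemma~\ref{lem:rep}, the parts of this selection in the other $u_i$ can be exchanged for selections of the $v_i$. For positions of $x$ and $y$ the last step alone suffices. Hence $x(\prod_i v_i)y\in K$, and the converse is symmetric.

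Now let $e_1>\dots>e_h$ be idempotent classes. We count their $Z$-values and their $\ctx$-values.

Let $B_u$ be the Boolean matrix $\{(p,p_1):(p,\sharp,p_0,p_1)\in\Delta\text{ for some }p_0\in Z(u)\}$. By invariance, $Z(u_1\cdots u_j)=B_{u_1}\cdots B_{u_j}Z(\varepsilon)$, where sets are read as column vectors and $\varepsilon$ is the empty word. So the semigroup of $Z$-values is a homomorphic image of the semigroup generated by the $B_u$. Chains of idempotents lift along this homomorphism: if an idempotent $E$ maps to $e$, and $B$ maps to an idempotent $f\le e$, then the idempotent power of $EBE$ is below $E$ and maps to $f$. By Jecker's theorem the $e_j$ have at most $(m^2+m+2)/2$ different $Z$-values.

Take $u\in e_1$. Each $e_j$ contains a word $uvu$. We claim that $\ctx(uvu)$ is empty or equal to $\ctx(u)$. Suppose $x_0uvuy_0\in K$, and recall that $K$ splices by Lemma~\ref{lem:splice}. If $xuy\in K$, then splicing at a letter of the first $u$ gives $xuvuy_0\in K$, and splicing at a letter of the last $u$ then gives $xuvuy\in K$. If $xuvuy\in K$, then splicing this word with itself at corresponding letters of the two copies of $u$ gives $xuy\in K$. So there are at most two $\ctx$-values, and $h\le m^2+m+2$.
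\end{proof}

A shuffle may still have exponentially many arguments. Say that a word has \emph{narrow rank} at most $k$ if it has rank at most $k$ using only shuffles with at most $m$ arguments.

\begin{lemma}\label{lem:narrow}
If some word of rank at most $k$ is $R$-covered, then so is some word of narrow rank at most $k$.
\end{lemma}
\begin{proof}
Write $u\sqsubseteq v$ if $Z(u)\subseteq Z(v)$ and $v$ is $R'$-covered whenever $u$ is, for all $R'$. This preorder is compatible with products. Indeed, by Lemma~\ref{lem:local} a product is covered iff, in a product encoding, each factor is covered for the set that it receives. These sets grow with the $Z$-values of the factors.

By induction on rank it is therefore enough to treat one shuffle $s=\sh(u_1,\dots,u_j)$. Keep between $1$ and $m$ of the arguments, so that the union of their $Z$-values is unchanged, and let $s'$ be their shuffle. We show $s\sqsubseteq s'$.

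Let $p\in Z(s)$. Lemma~\ref{lem:rep} assigns a state to each factor of $s$. Replace each copy of a discarded argument by a kept argument whose $Z$-value contains this state. The kept arguments still occur densely, so the result is $s'$. Hence $p\in Z(s')$.

Finally, every position of $s'$ lies in the middle factor of a decomposition $s'=s'u_is'$, and we also have $s=su_is$. If $s$ is $R'$-covered, take the required selection at the corresponding position of $su_is$. By Lemma~\ref{lem:rep} its two outer parts can be exchanged for selections of $s'$.
\end{proof}

\begin{theorem}\label{th:pspace}
Suppose that $L$ splices and is recognized by a given invariant automaton with $m$ states. Whether $\Cov_\Sigma(L)$ contains a nonempty word can be decided in space polynomial in $m+|Q|$, plus the space needed to test membership in $\Sigma$.
\end{theorem}
\begin{proof}
See Annex A.5, where we search for a covered word of narrow rank at most $k_0$ by a recursion of depth $O(m^3)$.
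\end{proof}

\begin{theorem}\label{th:upper}
Satisfiability of formulas of \LL\ is in 2EXPSPACE.
\end{theorem}
\begin{proof}
Let $n=|\phi|+|\mi{AGT}|$. There are $2^{O(n)}$ types and $2^{2^{O(n)}}$ views. By Lemma~\ref{lem:aut} we can construct an invariant automaton for $L_1$ with $2^{2^{O(n)}}$ states. The set $L_1$ splices by Lemmas~\ref{lem:splice} and~\ref{lem:runs}. Whether a set of views is a snapshot can be tested in doubly exponential space. Apply Theorem~\ref{th:pspace} with $Q=\Sigma_1$, $L=L_1$ and $\Sigma=\Sigma_2$, and conclude by Theorem~\ref{th:quasi}.
\end{proof}

\begin{remark}
The upper bound carries over to any class of flows defined by a formula of \LL\ without atoms, such as the dense flows, the discrete flows, or the flows without endpoints.
\end{remark}

\subsection{The lower bound}

In \LO\ a world cannot inspect the worlds from which it has split. However, all worlds can read the order type of $T$. We write a computation into this order type. At each of its symbols a branch splits off, counts up to the length of a configuration, and checks the symbol that it finds there.

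\begin{theorem}\label{th:lower}
Satisfiability of formulas of \LO\ in models with settled valuations is 2EXPSPACE-hard.
\end{theorem}
\begin{proof}
See Annex A.6.
\end{proof}

With Theorem~\ref{th:upper} and the remark of Section~\ref{sec:def} we obtain our main result.

\begin{corollary}
\TW\ satisfiability is 2EXPSPACE-complete for \LO, and for its extensions by any of the operators $\tU$, $\tS$, $\boxplus$ and $[i]$. This holds for arbitrary as well as for settled valuations.
\end{corollary}

\section{Conclusion}

We have shown that \TW\ logic is decidable and 2EXPSPACE-complete. This applies in particular to the logic axiomatized by von Kutschera and by Di Maio and Zanardo. The full complexity is already present in the Ockhamist language, and neither simultaneity nor individual agency adds to it. For that language we have also given a complete axiomatics.

Some questions remain. Our lower bound uses flows in which some instants have an immediate predecessor and others do not, so it does not determine the complexity of \LO\ over dense time or over discrete time. We also do not know whether finitely many rules could replace the family (Sync$_k$).

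\section*{Annex: Proofs}
\addcontentsline{toc}{section}{Annex: Proofs}

\subsection*{A.1: Proof of Theorem \ref{th:ax}}

\emph{Soundness.} Only (Sync$_k$) needs an argument. Let $\phi$ fail at $(t,w)$. For $j=1,\dots,k$ in turn, redefine $V(q_j)=\{t_j\}\times W$. Here $t_j$ is the instant of a witness for $\tE\psi_j$ if that formula holds at $(t,w)$, and is arbitrary otherwise. By the proviso, step $j$ does not affect $\phi,\psi_1,\dots,\psi_j$. So in the end the premise fails at $(t,w)$. A settled valuation remains settled.

\medskip\noindent\emph{The canonical model.} Let $\phi$ be consistent. Enumerate all formulas as $\psi_1,\psi_2,\dots$, and choose distinct atoms $q_j$ not occurring in $\phi,\psi_1,\dots,\psi_j$. We call them \emph{names}. Let $\Xi$ consist of all formulas $\mi{name}(q_j)$, $\mi{ord}(q_i,q_j)$ and $\mi{wit}(q_j,\psi_j)$. By the rules (Sync$_k$), the set $\Xi\cup\{\phi\}$ is consistent. Extend it to a maximal consistent set $\Theta$.

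Let $\prec$ and $R_\Box$ be the canonical relations for $\tG$ and $\Box$. The schemas are Sahlqvist, hence canonical \cite{BRV01}. So $\prec$ is transitive and $R_\Box$ is an equivalence. Being equal or $\prec$-comparable is also an equivalence, whose classes we call \emph{lines}. By (HN),
\begin{equation}\tag{$*$}
\text{if $\Gamma R_\Box\Gamma'$ and $\Gamma_1\prec\Gamma$, then $\Gamma_1R_\Box\Gamma_1'$ for some $\Gamma_1'\prec\Gamma'$.}
\end{equation}
Say that two lines \emph{meet} if they contain $R_\Box$-related sets. If a line meets two others, then by $(*)$ it meets both at one point. So meeting is an equivalence. Call the union of one of its classes a \emph{component}. Then $\tE$ and $\tA$ quantify over the current component. In particular $\Xi$ holds throughout a component as soon as it holds at one of its points.

\medskip\noindent\emph{Witnessed sets.} A \emph{context} $\kappa$ is built from a hole by prefixing finitely many operations of the forms $\chi\land{}$, $\tF$, $\tP$ and $\Diamond$. Enumerate the contexts as $\kappa_0,\kappa_1,\dots$ A maximal consistent set $\Gamma$ is \emph{witnessed} if, for every $\kappa$ with $\kappa(\top)\in\Gamma$, there is a name $q$ with $\kappa(q)\in\Gamma$. Taking the bare hole, we see that a witnessed set contains a name.

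First, some witnessed set contains $\Xi\cup\{\phi\}$. For all $\chi$ and $\kappa$ there is $\chi'$ such that $\tE(\chi\land\kappa(\theta))$ and $\tE(\chi'\land\theta)$ are equivalent in the canonical model, for every $\theta$. This follows by induction on $\kappa$ from $\tE(\chi\land\tF\xi)\eqv\tE(\tP\chi\land\xi)$ and its analogues for $\tP$ and $\Diamond$. Starting with $\chi_0=\phi$, we define formulas $\chi_k$ with $\tE\chi_k\in\Theta$. Put $\chi_{k+1}=\chi_k\land\lnot\kappa_k(\top)$ if this choice is possible. Otherwise $\tE(\chi_k\land\kappa_k(\top))\in\Theta$, and the formula $\mi{wit}(q,\chi')$ in $\Xi$ allows us to put $\chi_{k+1}=\chi_k\land\kappa_k(q)$. Each $\Xi\cup\{\chi_k\}$ holds somewhere in the component of $\Theta$. So $\Xi\cup\{\chi_0,\chi_1,\dots\}$ has a maximal consistent extension $\Gamma_0$, which is witnessed.

Second, let $\Gamma$ be witnessed and $O\chi\in\Gamma$, where $O$ is $\tF$, $\tP$ or $\Diamond$. Then $\Gamma$ has a witnessed $O$-successor containing $\chi$. To see this, repeat the construction from $\chi_0=\chi$, keeping $O\chi_k\in\Gamma$. This is possible because $O(\chi_k\land\kappa_k)$ is a context. Then extend $\{\chi_0,\chi_1,\dots\}\cup\{\theta:\lnot O\lnot\theta\in\Gamma\}$ to a maximal consistent set.

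\medskip\noindent\emph{The model.} We work in the component of $\Gamma_0$. By $\mi{name}(q)$, each line $l$ has exactly one member $l(q)$ containing $q$, and $l(q)\not\prec l(q)$. By $\mi{ord}(q,q')$, whether $l(q)\prec l(q')$ does not depend on $l$. Hence neither does whether $l(q)=l(q')$. Let $T$ be the set of names modulo this equality, linearly ordered in this way.

Let $W$ be the set of lines that contain a witnessed set. If $l\in W$ then every $l(q)$ is witnessed, by the second fact applied to $\tF q$ or $\tP q$. Put $l\approx_q l'$ iff $l(q)R_\Box l'(q)$. Suppose $l\approx_q l'$ and $q'<q$. By $(*)$, $l(q')$ is $R_\Box$-related to a member of $l'$. That member contains $q'$ because $\Box q'\in l(q')$. Hence $l\approx_{q'}l'$, and we have a \TW\ frame.

Let $p$ hold at $(q,l)$ iff $p\in l(q)$. By induction, $q,l\models\psi$ iff $\psi\in l(q)$. In the modal cases the second fact supplies a witnessed successor. For $\tF$ and $\tP$ it contains a name $q'$, and so equals $l(q')$. For $\Diamond$ it contains $q$, and so equals $l'(q)$ for some $l'\in W$. Since $\Gamma_0$ contains a name, $\phi$ is satisfied. If the axioms $p\imp\Box p$ are present, the valuation is settled.

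\subsection*{A.2: Proof of Theorem \ref{th:quasi}}

\emph{From models to words.} Models and truth are definable in two-sorted first-order logic, so a satisfiable $\phi$ has a countable model. Let $\mi{tp}(t,w)$ be the set of subformulas of $\phi^*$ true at $(t,w)$. The \emph{cell} of $w$ at $t$ is the set of $w'\approx_t w$ with $w'\sim_{i,t}w$ for all $i$. Put $\mi{view}(t,w)=(\mi{tp}(t,w),C,M,N)$, where $C$, $M$ and $N$ collect the types at $t$ of the worlds in the cell of $w$, in the $\approx_t$-class of $w$, and in $W$.

This is a view. In particular, each $=_i$-class of $M$ is an $[i]$-cluster. Indeed, if its members contain $[i]\psi$ then they contain $\psi$. If they do not, then a $\sim_{i,t}$-related world refutes $\psi$, and its type lies in the same class. The second condition on views follows from independence of agents.

Each set $u(t)=\{\mi{view}(t,w):w\in W\}$ is a snapshot. Here (S4) holds because $\phi^*$ is true at all instants in a world where $\phi$ is true at some instant. Each word $t\mapsto\mi{view}(t,w)$ satisfies (W1)--(W3), using the runs $t\mapsto\mi{tp}(t,w')$. For (W3), note that if $w'\approx_t w$ then $w'$ is in the cell of $w$ at all $s<t$. Hence $u\in L_2$.

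\medskip\noindent\emph{From words to models.} Let $u\in L_2$ have a nonempty domain $T$, and let $N(t)$ be the last component of the views in $u(t)$. Let $W$ be the set of selections of $u$ that belong to $L_1$. Define:
\begin{itemize}
\item $w\approx_t w'$ iff $M_w(s)=M_{w'}(s)$ for all $s\le t$ and $C_w(s)=C_{w'}(s)$ for all $s<t$;
\item $w\sim_{i,t}w'$ iff $w\approx_t w'$ and $a_w(t)=_i a_{w'}(t)$;
\item $(t,w)\in V(p)$ iff $p\in a_w(t)$.
\end{itemize}
The first two conditions on models hold, since all members of $C_w(s)$ are $=_i$-related. We claim:
\begin{equation}\tag{$**$}
\text{if $w\in W$ and $b\in M_w(t)$, then $a_{w'}(t)=b$ for some $w'\approx_t w$.}
\end{equation}
Take a run $r$ for $w$, $t$ and $b$ as in (W3). By (S3) and $u\in L_2$, there is $v\in W$ with $a_v(t)=b$ and $M_v(t)=M_w(t)$. Put
\[
w'(s)=\begin{cases}(r(s),C_w(s),M_w(s),N(s))&\text{if }s<t,\\ v(s)&\text{if }s\ge t.\end{cases}
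\]
This is a selection of $u$ by (S2). It remains to check that $w'\in L_1$. Condition (W1) holds because $a_{w'}$ is obtained by splicing $r$ and $a_v$ at $t$. Condition (W2), and condition (W3) at instants $s\le t$, are inherited from $w$. Let $s>t$ and $c\in M_v(s)$. Take a run $r_1$ for $v$, $s$ and $c$ as in (W3). Then $r_1(t)\in C_v(t)\subseteq M_w(t)$, so (W3) gives a run $r_2$ for $w$, $t$ and $r_1(t)$. The run that follows $r_2$ up to $t$ and $r_1$ afterwards is as required. This proves $(**)$.

By $(**)$, the types at $t$ of the worlds $\approx_t$-related to $w$ are exactly the members of $M_w(t)$. Hence the types of the worlds $\sim_{i,t}$-related to $w$ form the $=_i$-class of $a_w(t)$ in $M_w(t)$, and independence follows from the second condition on views. By (S1), the types at $t$ of all worlds form $N(t)$. The cluster conditions and (W1) now give, by induction on subformulas, that $t,w\models\psi$ iff $\psi\in a_w(t)$. By (S4), $\phi^*$ is true somewhere, and hence so is $\phi$.

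\subsection*{A.3: Proof of Lemma \ref{lem:aut}}

We use the breakpoint construction \cite{MH84,MS95}. It turns an alternating B\"uchi tree automaton into a nondeterministic one. The new states are pairs $(X,X')$, where $X$ is a set of old states and $X'$ is a set of nonaccepting members of $X$. In a transition each member of $X$ chooses a move, and the first component at a child collects the states sent there. A tree is accepted from $(X,X')$ iff it was accepted from every state in $X$. So the construction preserves invariance.

\medskip\noindent(a) We give an alternating automaton with $O(|\phi|)$ states, each of which checks a property of the encoded word. For a subformula $\chi=\tU(\alpha,\beta)$ and a truth value $b$, define:
\begin{itemize}
\item $\mi{all}(r)$: every letter of $r$ contains $\beta$;
\item $\mi{hit}(r)$: some letter contains $\alpha$ and all earlier letters contain $\beta$;
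\item $\mi{val}(r,b)=\mi{hit}(r)\lor(b\land\mi{all}(r))$;
\item $\mi{ok}_b(r)$: for all $t$, we have $\chi\in r(t)$ iff $\mi{val}(r_{>t},b)$, where $r_{>t}$ is the part of $r$ after $t$.
\end{itemize}
A word of types is a run iff $\mi{ok}_\bot$ holds for all such $\chi$, and the mirror property holds for all subformulas $\tS(\alpha,\beta)$. Let $r=r_0cr_1$, where $c$ is a letter or empty. Put $b_1=\mi{val}(r_1,b)$ and $b_0=\mi{val}(c,b_1)$. Then
\begin{align*}
\mi{all}(r)&\iff\mi{all}(r_0)\land\mi{all}(c)\land\mi{all}(r_1),\\
\mi{hit}(r)&\iff\mi{hit}(r_0)\lor(\mi{all}(r_0)\land\mi{val}(c,\mi{hit}(r_1))),\\
\mi{ok}_b(r)&\iff\mi{ok}_{b_0}(r_0)\land\mi{ok}_{b_1}(c)\land\mi{ok}_b(r_1).
\end{align*}
Take these equivalences and the duals of the first two as transitions; in the third, $b_1$ is guessed and verified. The states $\mi{all}$, $\lnot\mi{hit}$ and $\mi{ok}_b$ are accepting, and $\lnot\mi{all}$ and $\mi{hit}$ are not. Failure of a property of the first kind, and truth of one of the second kind, are witnessed at a single node. Induction on the depth of that node shows that each state checks its property, treating in turn $\mi{all}$, $\mi{hit}$ and $\mi{ok}_b$.

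For the tags we add accepting states `all tags are $j$', and an accepting state $\mi{adm}$ for the second way of tagging. Its transitions come from the following fact: $rr'$ satisfies $\mi{adm}$ iff either $r$ has only tags $2$ and $r'$ satisfies $\mi{adm}$, or $r$ satisfies $\mi{adm}$ and $r'$ has only tags $0$. A tag $3$ is detected at its node, and a forbidden pair of tags at the least common ancestor of its two nodes.

\medskip\noindent(b) Take the disjoint union of $D$ and $2^D$ as the set of states. The accepting states are those of $D$ and all members of $2^D$. At a node labelled $A$, a state $p\in D$ guesses $q\in A$ and makes a transition of $\Delta$ on $q$; at a node labelled $\sharp$ it makes a transition on $\sharp$. So it checks that $p\in Z(u)$.

A state $R\in2^D$ guesses sets $Z_0,Z_1$ with which the node passes the test. It sends to child $j$ all states in $Z_j$, together with the set $R_j$ computed from the guess. In an accepting computation the guessed sets are included in the true $Z$-values. So by Lemma~\ref{lem:local} and monotonicity, $R$ checks that the word is $R$-covered.

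Apply the breakpoint construction, starting from the state $R_{\mi{in}}$. Only sets $X$ with exactly one member of $2^D$ occur, which leaves at most $2^m\cdot3^m$ states.

\subsection*{A.4: Proof of Lemma \ref{lem:rank}}

\emph{Every class contains a word of finite rank.} This is the classical argument of L\"auchli and Leonard \cite{LL66}. In a given word, call a convex set of positions \emph{good} if each of its nonempty convex subsets carries a word congruent to one of finite rank. Singletons are good, and so is a convex union of two good sets. Relate two positions if the closed interval between them is good. This is an equivalence with convex classes, which we call blocks.

Each block is good. Indeed, by Ramsey's theorem, a convex subset of a block with a first but no last element is a product $xy_1y_2\cdots$ of good intervals in which all $y_i$ are congruent. The other cases follow by symmetry and concatenation.

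Suppose that there are at least two blocks. No two are adjacent, so they are densely ordered. Take an open interval of blocks in which as few congruence classes as possible occur. Each of these classes occurs densely in it. The union of the interval is good, since each convex subset consists of at most two parts of blocks and at most one word congruent to a shuffle of words of finite rank. This is a contradiction. So there is one block, and the whole word is good.

\medskip\noindent\emph{Idempotents.} Let $S$ be the semigroup of classes. A superscript $1$ denotes the addition of a neutral element. Write $f\le_J e$ if $f\in S^1eS^1$. Let $e$ and $f=uev$ be idempotents, and put $y=fue$ and $z=evf$. Then $yz=f$, and $zy$ is an idempotent with $zy\le e$ that is $J$-equivalent to $f$. This has two consequences.

First, a strict $\le_J$-chain of idempotents can be turned, from the top down, into a $\le$-chain of the same length. So it has at most $\ell$ elements. Second, if $e$ and $f$ are $J$-equivalent then $zy=e$, because comparable $J$-equivalent idempotents of a finite semigroup are equal.

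\medskip\noindent\emph{The bound.} Let $S_k$ be the subsemigroup of classes of words of rank at most $k$. Suppose $S_k\ne S_{k-1}$. We must show $k\le3\ell$.

There is a power or shuffle $g_k\in S_k\setminus S_{k-1}$ with arguments in $S_{k-1}$. For a power we may take the argument to be idempotent. If $k\ge2$ then some argument $x_k$ of $g_k$ is not in $S_{k-2}$. So $x_k$ is a product of members of $S_{k-1}$, one of which is a power or shuffle $g_{k-1}\notin S_{k-2}$ with arguments in $S_{k-2}$. Continuing, we get $g_j\in S_j\setminus S_{j-1}$ with a distinguished argument $x_j$, for $1\le j\le k$, where $x_1$ is any argument of $g_1$. We have $g_j\in S_j^1x_jS_j^1$, and therefore
\[
x_j\in S_{j-1}^1\,g_i\,S_{j-1}^1\qquad\text{for } i<j.
\]
Put $e_j=x_j$ if $g_j$ is a power, and $e_j=g_j$ if it is a shuffle. These are idempotents, and $e_k\le_J\dots\le_J e_1$. There are three kinds of $g_j$. So it suffices to show that $e_i$ and $e_j$ are not $J$-equivalent when $i<j$ and $g_i,g_j$ are of the same kind.

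Suppose that they are, and take $y,z$ as above for $e=e_i$ and $f=e_j$. If both are powers, the displayed formula lets us take $y,z\in S_{j-1}$.
\begin{itemize}
\item For $\omega$-powers, $g_j=(yz)^\omega=y(zy)^\omega=yg_i$.
\item For $\omega^*$-powers, $g_j=(yz)^{\omega^*}=(zy)^{\omega^*}z=g_iz$.
\item A shuffle equals both of its powers. So for shuffles, $f=f^\omega=ye^\omega=ye=y$ and $f=f^{\omega^*}=e^{\omega^*}z=ez=z$. Hence $g_i=zy=f=g_j$.
\end{itemize}
In each case $g_j\in S_{j-1}$, which is a contradiction.

\subsection*{A.5: Proof of Theorem \ref{th:pspace}}

A \emph{scheme} is a rooted graph with at most $3m$ nodes, all reachable from the root. Each inner node has a label in $\Sigma\cup\{\sharp\}$, a left successor and a right successor. Each leaf is labelled by a subset of $D$. We require that some node be a leaf or have a label in $\Sigma$.

The \emph{value} of a node is the set of states from which the automaton, guessing a member of each letter, has a computation on the unfolding of that node with two properties: it satisfies the B\"uchi condition on infinite paths, and it reaches each leaf in a state from the label of that leaf. Values are computed in polynomial time by solving a B\"uchi game. Suppose that each occurrence of a leaf in the unfolding is replaced by a tree whose $Z$-value is the label of the leaf. Then the values are exactly the $Z$-values of the resulting subtrees.

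Given a set $R$ at the root, we send sets along the edges as in Section~\ref{sec:compl}, using these values. A node may receive several sets. Whether it receives a given set is a reachability question on at most $3m\cdot2^m$ pairs, and so is decidable in polynomial space.

Put $\mathcal{H}_0=\emptyset$. Let $\mathcal{H}_{h+1}$ consist of the pairs $(R,Z)$ for which there is a scheme whose root has value $Z$ and such that, when the root receives $R$:
\begin{itemize}
\item each inner node passes the test for every set that it receives;
\item whenever a leaf with label $Z'$ receives $R'$, we have $(R',Z')\in\mathcal{H}_h$.
\end{itemize}
These sets increase with $h$. Membership in $\mathcal{H}_h$ is decided by a recursion of depth $h$ that tries all schemes and uses polynomial space at each level. The algorithm accepts iff $(R_{\mi{in}},Z)\in\mathcal{H}_{(2m+1)(k_0+1)}$ for some $Z$.

\medskip\noindent\emph{Soundness.} If $(R,Z)\in\mathcal{H}_h$ then there is a nonempty $R$-covered word $u$ with $Z(u)=Z$. This follows by induction on $h$. Unfold the scheme, replace each occurrence of a leaf by an encoding of a word for its pair $(R',Z')$, and apply Lemma~\ref{lem:local}.

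\medskip\noindent\emph{Completeness.} By Lemmas~\ref{lem:low} and~\ref{lem:narrow} it suffices to prove the following by induction on $k$: if $u$ has narrow rank at most $k$ and is $R$-covered, then $(R,Z(u))\in\mathcal{H}_{(2m+1)(k+1)}$.

Write $\langle x,y\rangle$ for a node labelled $\sharp$ with successors $x$ and $y$, and $[v]$ for a leaf labelled $Z(v)$. We use the following schemes.
\begin{itemize}
\item For a letter $A$: a root labelled $A$, both of whose successors are $x=\langle x,x\rangle$.
\item For $v^\omega$: $x=\langle[v],x\rangle$. For $v^{\omega^*}$: $x=\langle x,[v]\rangle$.
\item For $\sh(v_1,\dots,v_j)$ with $j\le m$: $x_i=\langle x_1,\langle[v_i],x_{i+1}\rangle\rangle$ for $1\le i\le j$, where $x_{j+1}=x_1$ is the root. In the unfolding there is a copy of the whole tree before, after and between any leaves. So the leaves are ordered like $\mathbb{Q}$, and each $[v_i]$ occurs densely.
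\end{itemize}
Let $u=u_1\cdots u_n$, where each $u_i$ is a letter, or a power or shuffle as above whose arguments have narrow rank at most $k-1$. By these schemes, Lemma~\ref{lem:local} and the induction hypothesis, $(R',Z(u_i))\in\mathcal{H}_{(2m+1)k+1}$ whenever $u_i$ is $R'$-covered.

Encode $u$ as $\langle u_1,\langle u_2,\dots\rangle\rangle$. Each suffix $u_i\cdots u_n$ has a $Z$-value and receives a set. If two suffixes agree on both, replace the longer by the shorter. By Lemma~\ref{lem:local} the new word is still $R$-covered, and it has the same $Z$-value. So we may assume $n\le4^m$. Now bracket the product as a balanced tree of depth at most $2m$, and use a scheme $\langle[v],[v']\rangle$ at each of its nodes. By Lemma~\ref{lem:local} this gives $(R,Z(u))\in\mathcal{H}_{(2m+1)k+1+2m}$, as required.

\subsection*{A.6: Proof of Theorem \ref{th:lower}}

The counters below are in the style of \cite{VS85}. Comparing an earlier position with the present one is also the source of hardness in hybrid branching-time logic \cite{Web07}.

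\medskip\noindent\emph{The problem to be reduced.} An instance consists of $\Gamma=\{1,\dots,g\}$, elements $a,b\in\Gamma$, a partial function $f:\Gamma^3\to\Gamma$ given by its table, and $n\ge1$ in unary. Put $\Lambda=2^n\cdot2^{2^n}$ and
\[
\gamma_1=a,\qquad \gamma_0=\gamma_2=\dots=\gamma_\Lambda=b,\qquad
\gamma_{i+\Lambda}=f(\gamma_{i-1},\gamma_i,\gamma_{i+1})\quad(i\ge1).
\]
The question is whether all $\gamma_i$ are defined.

This problem is 2EXPSPACE-hard. Given a deterministic machine that decides a language in doubly exponential space, and an input, modify the machine so that it starts on a blank tape and first writes the input, never moves left from cell $1$, and loops instead of accepting. Choose $n$, polynomial in the input length, so that it never reaches cell $\Lambda-1$. Let $b$ be the blank and $a$ the blank scanned in the initial state. Let $f$ be the local transition function, undefined when its middle argument carries the rejecting state. Then $\gamma_{j\Lambda+1}\cdots\gamma_{j\Lambda+\Lambda}$ is the $j$th configuration, and all $\gamma_i$ are defined iff the input is accepted.

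\medskip\noindent\emph{Exits.} Put $\boxdot\psi=\Box(\psi\land\tG\psi)$. Our formula begins with
\begin{equation}\label{f1}
\tH\bot\land\lnot x\land\boxdot\big((x\imp\tG x)\land\Diamond\tG x\big).
\end{equation}
Suppose that it holds at $(t_0,w_0)$ under a settled valuation. Then $t_0$ is the first instant. We may discard the worlds not $\approx_{t_0}$-related to $w_0$, after which $\boxdot$ at $(t_0,w_0)$ ranges over all pairs.

Call a pair \emph{live} if $x$ is false there. Every live $(t,w)$ has an \emph{exit}, that is, a world $w'\approx_t w$ with $t,w'\models\tG x$. In an exit, $x$ holds exactly after $t$. So $\mi{now}=\lnot x\land\tG x$ holds exactly at $t$, and $\tF\lnot x$ holds exactly before $t$. Put ${\downarrow}\psi=\Diamond(\tG x\land\psi)$ and
\begin{align*}
\mi{lev}&=\lnot x\land\lnot{\downarrow}\tP\tG\tG x,\\
\sigma_j&={\downarrow}\tF(\tP^{j-1}x\land\lnot\tP^jx),\qquad \lambda_j=\sigma_j\land\lnot\sigma_{j+1},\\
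\mi{Next}\,\psi&=\Diamond\big(\tF(\mi{now}\land\mi{lev}\land\psi)\land\tG(\tF\lnot x\imp\lnot\mi{lev})\big),\\
\mi{Last}(\alpha,\psi)&={\downarrow}\tP\big(\mi{lev}\land\alpha\land\psi\land\tG(\tF\lnot x\imp\lnot(\mi{lev}\land\alpha))\big),\\
\tY\psi&=\mi{Last}(\top,\psi).
\end{align*}
Call an instant a \emph{level} if it has no immediate predecessor. At a live pair $(t,w)$ these formulas have the following meanings.
\begin{itemize}
\item $\mi{lev}$ says that $t$ is a level.
\item $\sigma_j$ says that $t$ has a $j$th successor. So at most one $\lambda_j$ holds, and which one depends only on $t$. We call this $j$ the \emph{symbol} of $t$.
\item $\mi{Next}\,\psi$ says that there is a least level $t'>t$, and that $(t',w')$ is live and satisfies $\psi$ for some $w'\approx_t w$. We use it only for literals $\psi$.
\item $\mi{Last}(\alpha,\psi)$ says that, in an exit, there is a last level before $t$ satisfying $\alpha$, and that it satisfies $\psi$. In particular $\tY$ refers to the previous level.
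\end{itemize}
Like the atoms, all these formulas have the same value at $\approx_t$-related worlds.

\medskip\noindent\emph{Timers.} We use further atoms $\mi{tm},c_0,\dots,c_{n-1},d,o,e$. The $c_i$ code an address in binary. Let $\oplus$ be exclusive disjunction, and put
\begin{gather*}
\mi{zero}=\bigwedge_i\lnot c_i,\qquad
\mi{start}=\mi{tm}\land\lnot\tY\mi{tm},\qquad
\mi{fin}=\mi{tm}\land e\land\bigwedge_i c_i,\\
\mi{same}=\mi{tm}\land\bigwedge_i\big(c_i\eqv\tF(\mi{now}\land c_i)\big).
\end{gather*}
Inside $\mi{Last}$, the formula $\mi{same}$ picks out the timer positions whose address is the present one. Let $\Phi$ be the conjunction of (\ref{f1}), $\lnot\mi{tm}\land\lambda_b$, and $\boxdot(\mi{lev}\imp\theta)$ for each of the following formulas $\theta$:
\begin{gather}
(\lnot\mi{tm}\imp\mi{Next}\,\lnot\mi{tm})\land(\lnot\mi{fin}\imp\mi{Next}\,\mi{tm})\label{f2}\\
(\mi{start}\imp\mi{zero})\land\Big(\mi{tm}\land\tY\mi{tm}\imp\bigwedge_i\big(c_i\eqv(\tY c_i\oplus\bigwedge_{j<i}\tY c_j)\big)\Big)\label{f3}\\
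\mi{tm}\imp\big(o\eqv(\mi{zero}\lor\tY(o\land\lnot d))\big)\land\big(e\eqv(d\land(\mi{zero}\lor\tY e))\big)\label{f4}\\
\mi{tm}\imp\big(d\eqv(\mi{Last}(\mi{same},\top)\land(\mi{Last}(\mi{same},d)\oplus o))\big)\label{f5}\\
(\tY\tH\bot\imp\lambda_a)\land\big(\mi{tm}\land\tP(\mi{lev}\land\mi{tm}\land\tY\tH\bot)\imp\lambda_b\big)\label{f6}\\
\mi{fin}\land\tP(\mi{lev}\land\mi{start}\land\tY\tY\lambda_i\land\tY\lambda_j\land\lambda_k)\imp\lambda_{f(i,j,k)}\label{f7}
\end{gather}
In (\ref{f7}) the indices $i,j,k$ range over $\Gamma$, and the consequent is $\bot$ if $f(i,j,k)$ is undefined. The formula $\Phi$ can be computed in polynomial time.

Suppose that $t_0<t_1<\cdots$ are the first levels. Consider a live stretch of a world in which $\mi{tm}$ is false at $t_0,\dots,t_{j-1}$ and true at $t_j,\dots,t_{j+k}$, where $k<\Lambda$. By induction on $k$, formulas (\ref{f3})--(\ref{f5}) hold at these levels iff the atoms have their \emph{standard values}. At $t_{j+k}$, where $k=2^nh+i$ with $i<2^n$, the standard values are:
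\begin{itemize}
\item the address is $i$, and $d$ is bit $i$ of $h$;
\item $o$ holds iff bits $0,\dots,i-1$ of $h$ are all $0$;
\item $e$ holds iff bits $0,\dots,i$ of $h$ are all $1$.
\end{itemize}
For (\ref{f5}), note that there is no earlier timer position with the same address when $h=0$. When $h>0$, bit $i$ of $h$ differs from bit $i$ of $h-1$ iff the lower bits of $h$ are all $0$. With standard values, $\mi{fin}$ holds iff $k=\Lambda-1$.

\medskip\noindent\emph{If $\Phi$ is satisfiable then all $\gamma_i$ are defined.} By the first half of (\ref{f2}), the levels $t_0<t_1<\cdots$ exist. By (\ref{f2}) and the preceding paragraph, for each $j\ge1$ some world is live up to $t_{j+\Lambda-1}$ and carries a timer that starts at $t_j$ and satisfies $\mi{fin}$ at $t_{j+\Lambda-1}$.

The symbol of $t_0$ is $b$. By (\ref{f6}) and the timer for $j=1$, the symbol of $t_i$ is $\gamma_i$ for $1\le i\le\Lambda$. Now let $i\ge1$ and suppose that $t_{i-1},t_i,t_{i+1}$ have the symbols $\gamma_{i-1},\gamma_i,\gamma_{i+1}$. Apply (\ref{f7}) to the timer for $j=i+1$. It shows that $f(\gamma_{i-1},\gamma_i,\gamma_{i+1})$ is defined and is the symbol of $t_{i+\Lambda}$. Since symbols do not depend on the world, the claim follows by induction.

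\medskip\noindent\emph{If all $\gamma_i$ are defined then $\Phi$ is satisfiable.} Let $T$ be the sum, over $i\in\mathbb{N}$, of a chain of $\gamma_i+1$ points followed by a copy of $\mathbb{Z}$. Its levels are the first points $t_i$ of the summands, and the symbol of $t_i$ is $\gamma_i$.

The worlds are the pairs $(j,s)$ with $j\ge1$, $s\in T$ and $s\le t_{j+\Lambda-1}$. Two distinct worlds $(j,s)$ and $(j',s')$ are $\approx_t$-related iff $t\le\min(s,s')$, and either $j=j'$ or $t<\min(t_j,t_{j'})$. These are equivalence relations that decrease with $t$.

In the world $(j,s)$, let $x$ hold exactly after $s$. At the levels $t_{j+k}\le s$ with $k\ge0$, let $\mi{tm}$ hold and give the counter atoms their standard values. Elsewhere let all atoms other than $x$ be false. This valuation is settled.

If $(j,s)$ is live at $t$ then $(j,t)$ is an exit, so (\ref{f1}) holds at $t_0$, as does $\lnot\mi{tm}\land\lambda_b$. For (\ref{f2}), let $(j,s)$ be live at $t_i$. If $i<j$, the worlds $(i+2,t_{i+1})$ and $(i+1,t_{i+1})$ are the two witnesses. If $j\le i<j+\Lambda-1$, the world $(j,t_{i+1})$ is the witness. Formulas (\ref{f3})--(\ref{f5}) hold by the choice of standard values, and (\ref{f6}) and (\ref{f7}) hold by the definition of the $\gamma_i$. Hence $\Phi$ is true at $t_0$ in every world.

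\end{document}
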